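# The communication complexity of fast matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballard, Demmel, Holtz, Lipshitz and Schwartz conjectured that their algorithm CAPS is communication-optimal for every fast matrix multiplication scheme. We prove this for every scheme without redundant products, allowing recomputation, arbitrarily encoded messages and unbalanced work. We also close the logarithmic gap in latency.

We then let the additions be rearranged arbitrarily and determine the exact communication exponent of every scheme. An entropy inequality decides whether the recursive schedule remains optimal or can be beaten by a polynomial factor. Both cases occur. For Strassen's scheme, merely forming its scalar products already forces the full lower bound.

Finally, minimizing our formula over all schemes gives the communication exponent of matrix multiplication over all algebraic programs.

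## 1. Introduction

### 1.1 Previous results

Let $M$ be the local memory size and $\omega_0$ the exponent of a recursive algorithm. The natural schedule moves $O(n^{\omega_0}/M^{\omega_0/2-1})$ words, and CAPS [1] is its parallel counterpart. The following is the state of the art as I recall it; I could not run a literature search.

- **Fixed computation graph, no recomputation.** Ballard, Demmel, Holtz and Schwartz [2] proved a matching lower bound for Strassen's algorithm and some relatives. Scott, Holtz and Schwartz [3], and Scott's thesis, extended it to general recursive algorithms.
- **Fixed graph, with recomputation.** Bilardi and De Stefani [4] proved the bound for Strassen's algorithm, and Nissim and Schwartz [5] for fast algorithms with a $2\times2$ base case. General base cases remained open.
- **Arbitrary additions.** For Strassen's products, Ju, Zhang and Solomonik [6] proved $\Omega(n^{\omega_0}/M^{\log_2 3-1})$. This leaves a polynomial gap, since $\log_23-1\approx0.585$ while $\omega_0/2-1\approx0.404$.
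- **Latency.** The upper and lower bounds in [1] differ by a factor $\log P$.

None of the lower bounds below depends on a computation graph.

### 1.2 Model

Fix a field $\mathbb F$. A **scheme** of size $b\ge2$ with $q$ products is an identity for $b\times b$ matrices,
$$AB=\sum_{t=1}^q u_t(A)\,v_t(B)\,w_t,$$
with nonzero linear forms $u_t,v_t$ and nonzero matrices $w_t$. Put $\omega_0=\log_bq$. It is classical that $q>b^2$.

The scheme is **irredundant** if the products $u_tv_t$ are linearly independent. Otherwise a product can be deleted, giving a faster scheme.

For $n=b^k$, recursion produces $(n/m)^{\omega_0}$ subproducts of each size $m=b^j$. The scalar products are indexed by $\mathbf t\in[q]^k$, with $u_{\mathbf t}=u_{t_1}\otimes\cdots\otimes u_{t_k}$, and similarly for $v$ and $w$.

Programs are oblivious: their schedules do not depend on the input values. Local computation is free. A **word** is any rational function of the inputs, computed by field operations. Over a finite field, Theorems 1 and 3 also allow words to be arbitrary $\mathbb F$-valued functions, with arbitrary local operations. A program **forms** a polynomial if at some moment it is a word in a local memory.

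- In the **sequential** model, local memory holds $M$ words, and the input and output reside in slow memory. $Q$ counts the words transferred.
- In the **parallel** model, each of $P$ processors has memory $M$ and starts with at most $I=O(n^2/P)$ words. In each round it may send one message and receive one, each of at most $M$ words. $W$ is the largest number of words received by a processor, and $L$ is the number of rounds. We assume $P$ exceeds a suitable constant.

Constants may depend on the scheme. The **CAPS bounds** are
$$Q=\Omega\Big(\frac{n^{\omega_0}}{M^{\omega_0/2-1}}\Big)\qquad(M\le n^2),\tag{1}$$
$$W=\Omega\Big(\frac{n^{\omega_0}}{PM^{\omega_0/2-1}}+\frac{n^2}{P^{2/\omega_0}}\Big),\qquad L=\Omega\Big(\frac{n^{\omega_0}}{PM^{\omega_0/2}}+\log P\Big).\tag{2}$$
We write $\Lambda=n^2/P^{2/\omega_0}$.

### 1.3 New results

A program for $AB$ **follows** a scheme if, for each $m=b^j\le n$, it forms a basis of the span of the entries of the size-$m$ subproducts. Every execution of the usual computation graph does so, with or without recomputation.

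**Theorem 1.** Every program that follows an irredundant scheme obeys the CAPS bounds. Both bounds in (2) are attained simultaneously, with $O(n^{\omega_0}/P)$ operations per processor, when $M\ge C_1n^2/P$ and $\min(M,\Lambda)\ge C_1P$ for a suitable constant $C_1$.

The last condition plays the role of the divisibility assumption on $n$ in [1].

An **implementation** of a scheme has more freedom. It computes the forms $u_{\mathbf t}(A),v_{\mathbf t}(B)$, multiplies each pair once, and applies the linear map $(z_{\mathbf t})\mapsto\sum z_{\mathbf t}w_{\mathbf t}$ to the products. It may use any linear circuits for these tasks, and need not form any subproduct of size greater than one.

Take logarithms and Shannon entropy $H$ to base $b$. For $x,p\in\mathbb R_{\ge0}^q$, define
$$\|x\|_u=\max\Big\{\sum_{t\in J}x_t:\ (u_t)_{t\in J}\text{ linearly independent}\Big\},\qquad H_u(p)=\inf_x\sum_{t:\,p_t>0}p_t\log\frac{\|x\|_u}{x_t}.$$
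The infimum is over $x$ that are positive on the support of $p$. Define $H_v$ and $H_w$ likewise, and put
$$R(\mu)=\sup_p\ \inf_\pi\ \big(H(p)-\mathbb EH(\pi)\big).\tag{3}$$
Here $p$ is a probability vector, and $\pi$ ranges over finitely supported random probability vectors with
$$\mathbb E\pi=p,\qquad \mathbb EH_u(\pi),\ \mathbb EH_v(\pi),\ \mathbb EH_w(\pi)\le\mu .$$

**Theorem 2.** Fix any scheme and $0<\mu<2$, and let $M=\Theta(n^\mu)$. The least communication of an implementation is
$$Q=n^{\mu+R(\mu)+o(1)}.$$
Moreover, exactly one of the following holds.

(a) There are $\theta_u,\theta_v,\theta_w\ge0$ with sum 1 such that
$$H(p)\le\tfrac{\omega_0}2\big(\theta_uH_u(p)+\theta_vH_v(p)+\theta_wH_w(p)\big)\quad\text{for all probability vectors }p.\tag{4}$$
Then every implementation obeys (1).

(b) $R(\mu)<\omega_0(1-\mu/2)$ for every $0<\mu<2$. Then (1) can be beaten by a polynomial factor at each of these memory sizes. For suitable $P$, so can the bandwidth of CAPS.

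Case (b) occurs for some irredundant schemes with $\omega_0<3$. So the conjecture of [1] is false if an algorithm is identified only by its multiplications. For Strassen's scheme it survives even that interpretation.

**Theorem 3.** Every program for $AB$ that forms Strassen's $7^k$ scalar products obeys the CAPS bounds with $\omega_0=\log_27$, whatever else it computes or recomputes.

Finally, let $R^*(\mu)$ be the infimum of $R(\mu)$ over all schemes, and let $\omega$ be the exponent of matrix multiplication.

**Theorem 4.** Let $\mathbb F$ be infinite, $0<\mu<2$ and $M=\Theta(n^\mu)$. The least communication of any algebraic program for $n\times n$ matrix multiplication is $n^{\mu+R^*(\mu)+o(1)}$. Furthermore,
$$\max\{2-\mu,\ \omega(1-2\mu/3)\}\le R^*(\mu)\le\omega(1-\mu/2).\tag{5}$$

Thus recomputation, division and nonlinear coding cannot improve the communication exponent of the problem.

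## 2. The lower bounds in Theorem 1

We combine the segment argument of Hong and Kung [7] with Grigoriev's notion of flow, which was brought to this problem in [4]. The new ingredient is Lemma 3, which treats all subproducts at once, however their inputs overlap.

A set of polynomials has **flow at least $d$** if substituting constants for some variables turns $d$ of them into independent linear forms. Some words **determine** a polynomial if it can be obtained from them by local computation.

**Lemma 1.** If $s$ words determine a set of flow at least $d$, then $s\ge d$.

*Proof.* The $d$ polynomials are algebraically independent, because a relation among them would survive the substitution. They lie in a field generated over $\mathbb F$ by $s$ elements, so $d\le s$. In the finite-field model, they jointly take $|\mathbb F|^d$ values, while $s$ words take at most $|\mathbb F|^s$. ∎

We will use the following fact twice. Given finitely many nonzero linear forms, some $0/1$ vector makes at least half of them nonzero. Indeed, each is nonzero at a random $0/1$ vector with probability at least $1/2$.

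**Lemma 2.** Let $V$ be a $K$-dimensional space of bilinear forms $f(x,y)$. One can fix either $x$ or $y$ so that the resulting space of linear forms has dimension at least $\sqrt{K/2}$.

*Proof.* Write $f=\sum_ix_i\ell_i^f(y)$. Let $V_i$ be the subspace on which $\ell_1^f=\dots=\ell_{i-1}^f=0$. Put $k_i=\dim V_i/V_{i+1}$ and $J=\{i:k_i>0\}$, so that $\sum k_i=K$.

Fixing $x$ to be the $i$-th unit vector gives dimension at least $k_i$.

Alternatively, choose $f_i\in V_i\setminus V_{i+1}$ for each $i\in J$. Fix $y$ so that at least half of the values $\ell_i^{f_i}(y)$ are nonzero. The corresponding forms $f_i(\cdot,y)$ have distinct first variables, so they are independent. This gives dimension at least $|J|/2$.

Since $(\max_ik_i)\cdot|J|/2\ge K/2$, one of the two choices suffices. ∎

For a bilinear form $f$, define its **$m$-fold sum** $f^{(m)}=\sum_{j=1}^mf(x^j,y^j)$, on $m$ disjoint copies of the variables.

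**Lemma 3.** Suppose $m^2\ge2s$. Then $s$ words determine at most $2s$ linearly independent $m$-fold sums.

*Proof.* Suppose they determine $K$ such sums. Let $V^0$ be the span of the underlying forms. For $j=1,\dots,m$, apply Lemma 2 to $V^{j-1}$ and fix $x^j$ or $y^j$ accordingly. Let $V^j\subseteq V^{j-1}$ be the kernel of this substitution.

After all $m$ substitutions, each $f^{(m)}$ is a linear form in the remaining variables. It vanishes exactly when $f\in V^m$, because different copies use disjoint variables. By Lemma 1,
$$s\ge K-\dim V^m .$$
If $\dim V^m\le K/2$, this gives $K\le2s$. Otherwise every step lowered the dimension by at least $\sqrt{K/4}$. Then $s\ge m\sqrt K/2$, so $K\le4s^2/m^2\le2s$. ∎

Call a program **spread** if there is a constant $C$ with the following property. For every $s\ge1$, the program forms all members of some nonempty finite set $\mathcal F_s$ of polynomials, of which any $s$ words determine at most the fraction $(Cs/n^2)^{\omega_0/2}$.

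**Lemma 4.** A program that follows an irredundant scheme is spread.

*Proof.* Take $C=2b^2$. The claim is trivial for $s>n^2/2$. Otherwise let $m\le n$ be the least power of $b$ with $m^2\ge2s$, so that $m^2\le Cs$.

Cut $A$ into $m\times m$ blocks. Let $A[i,j]$ be the $(n/m)\times(n/m)$ matrix formed by the $(i,j)$ entries of the blocks, and define $B[j,l]$ likewise. Entry $(i,l)$ of the size-$m$ subproduct with index $\mathbf t$ is
$$\sum_{j=1}^m u_{\mathbf t}(A[i,j])\,v_{\mathbf t}(B[j,l]).$$
With $x^j=(A[i,j])_i$ and $y^j=(B[j,l])_l$, this is the $m$-fold sum of $u_{\mathbf t}(x_i)v_{\mathbf t}(y_l)$.

These forms are linearly independent. Different pairs $(i,l)$ use disjoint monomials, and for fixed $(i,l)$ they are tensor products of the independent vectors $u_t\otimes v_t$.

The program therefore forms $(n/m)^{\omega_0}m^2$ independent $m$-fold sums. By Lemma 3, $s$ words determine at most $2s\le m^2$ of them. This is a fraction at most $(m/n)^{\omega_0}\le(Cs/n^2)^{\omega_0/2}$. ∎

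**Lemma 5.** A spread program for $AB$ obeys the CAPS bounds.

*Proof.* Suppose the execution is cut into $r$ pieces, and everything formed in each piece is determined by $s$ words. The pieces cover $\mathcal F_s$, so
$$r\ge(n^2/Cs)^{\omega_0/2}.\tag{6}$$

In the sequential model, cut after every $M$ transfers. Each piece is determined by its initial memory and the words it loads. So (6) applies with $r\le Q/M+1$ and $s=2M$. Writing the output forces $Q\ge n^2\ge M$, and (1) follows.

In the parallel model we apply (6) three times.

First, take each processor's whole history as one piece. Then $r=P$ and $s=I+W$, so $I+W\ge\Lambda/C$. Since $\omega_0>2$, we have $I\le\Lambda/2C$ for large $P$. Hence $W=\Omega(\Lambda)$.

Second, cut each history after every $M$ received words. Then $r\le P(W/M+1)$ and $s=2M$, so
$$W+M=\Omega\big(M(\Lambda/M)^{\omega_0/2}\big).$$
The quantity on the right is the first term of the bandwidth bound. If $M\le\Lambda$, then $M=O(W)$. If $M>\Lambda$, that term is at most $\Lambda$. In both cases the bound on $W$ follows.

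Third, after $L$ rounds a processor's history is determined by the initial data of at most $2^L$ processors. Thus $2^LI\ge\Lambda/C$, so $L=\Omega(\log P)$. Together with $L\ge W/M$, this proves (2). ∎

## 3. The upper bound in Theorem 1

We use the two steps of CAPS. A depth-first (DFS) step solves the $q$ subproblems in turn. A breadth-first (BFS) step gives each to $1/q$ of the current processors. The limited-memory schedule analyzed in [1] takes all DFS steps first. We postpone some of them, which removes the factor $\log P$.

Losing a constant factor, assume $P=q^\kappa$. Put $\rho=q/b^2>1$ and $s_0=n^2/P$, so that $\Lambda=s_0\rho^\kappa$. Let $M'=cM$ for a small constant $c$. Let $\ell\ge0$ be least with $\Lambda b^{-2\ell}\le M'$, and define $\delta>0$ by $b^{2\delta}=\sqrt\rho$.

**Schedule.** On each path of the recursion, precede the $j$-th BFS step by a total of
$$\ell_j=\max\{0,\ \ell-\lfloor\delta(\kappa-j)\rfloor\}$$
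DFS steps, for $j=1,\dots,\kappa$. The remaining subproblems have size $h=n/b^{\kappa+\ell}$ and are solved locally. The hypotheses give $h^2\ge\min(\Lambda,M'/b^2)\ge P$.

**Layout.** Divide the $h^2$ positions (row mod $h$, column mod $h$) into $P$ nearly equal classes, indexed by $[q]^\kappa$. After $j$ BFS steps, processor $(p_1,\dots,p_\kappa)$ works on the subproblem selected by $p_1,\dots,p_j$. It holds the entries whose class index ends in $p_{j+1},\dots,p_\kappa$.

All linear combinations of blocks are then local. The $j$-th BFS step exchanges operands, and later results, among the $q$ processors that differ only in digit $j$. Each execution of it takes $O(1)$ rounds and $O(s_j)$ words per processor, where
$$s_j=s_0\rho^jb^{-2\ell_j}\le M'\rho^{-(\kappa-j)/2}.$$

**Costs.** Consecutive DFS steps use geometrically decreasing space. Total memory is therefore $O(s_0+\sum_js_j)=O(s_0+M')$, which is at most $M$ for suitable $c$ and $C_1$.

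Each processor executes the $j$-th BFS step $q^{\ell_j}$ times. Hence
$$W=O\Big(\sum_jq^{\ell_j}s_j\Big)=O\Big(s_0\sum_j\rho^{j+\ell_j}\Big)=O(\Lambda\rho^\ell),$$
$$L=O\Big(\sum_jq^{\ell_j}\Big)=O\Big(\kappa+q^\ell\sum_{i\ge0}q^{-\lfloor\delta i\rfloor}\Big)=O(\log P+q^\ell).$$
The processors run in lockstep, so these are also the costs along the critical path. Since $b^{2\ell}=O(1+\Lambda/M)$, they match (2).

The additions at recursion depth $d$ cost $O(s_0\rho^d)$ per processor. The total work per processor is therefore $O(n^{\omega_0}/P)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

For $S\subseteq[q]^k$, let $d_u(S)=\dim\operatorname{span}\{u_{\mathbf t}:\mathbf t\in S\}$, and define $d_v,d_w$ likewise. Bounding communication through these ranks is due to Solomonik, Demmel and Hoefler [8]. We show that $H_u$ governs $d_u$ from both sides.

Three properties follow directly from the definition:

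- $H_u$ is homogeneous of degree one.
- It is nonnegative and nondecreasing in each coordinate, because $\|x\|_u\ge x_t$.
- For a probability vector, $H_u(p)\le\log d_u(\operatorname{supp}p)\le2$. To see this, take $x$ to be the indicator of the support.

In particular, all four entropies vanish on point masses. We also have
$$R(\mu)\le R(\mu')+(1-\mu/\mu')\log q\qquad(0<\mu\le\mu').\tag{7}$$
Indeed, given $\pi$ feasible for $p$ and $\mu'$, use it with probability $\mu/\mu'$, and otherwise use a point mass drawn from $p$.

### 4.1 Ranks and entropies

**Lemma 6.** Let $(T_1,\dots,T_k)$ be a random element of $S$, and let $\pi_i$ be the conditional law of $T_i$ given $T_1,\dots,T_{i-1}$. Then
$$\log d_u(S)\ge\sum_i\mathbb EH_u(\pi_i).$$

*Proof.* Let $S_t=\{\mathbf t':(t,\mathbf t')\in S\}$ and $x_t=d_u(S_t)$. If $(u_t)_{t\in J}$ is independent, the subspaces $u_t\otimes\operatorname{span}\{u_{\mathbf t'}:\mathbf t'\in S_t\}$ for $t\in J$ form a direct sum. Thus $d_u(S)\ge\|x\|_u$. By the definition of $H_u$,
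$$\log d_u(S)\ge H_u(\pi_1)+\mathbb E\log d_u(S_{T_1}).$$
Induct on $k$. ∎

For $\nu\in\mathbb N^q$, let $\mathcal T(\nu)$ be the set of sequences containing each $t$ exactly $\nu_t$ times.

**Lemma 7.** $\log d_u(\mathcal T(\nu))\le H_u(\nu)$.

*Proof.* Fix an admissible $x$ and put $\ell=\sum\nu_t$. Choose a basis $(u_j)_{j\in J}$ greedily, in order of decreasing $x_j$. Every $u_t$ is then a combination of basis vectors $u_j$ with $x_j\ge x_t$.

So for $\mathbf t\in\mathcal T(\nu)$, the vector $u_{\mathbf t}$ lies in the span of those $u_{\mathbf j}$, $\mathbf j\in J^\ell$, whose weight $\prod_ix_{j_i}$ is at least $\prod_tx_t^{\nu_t}$. All weights together sum to at most $\|x\|_u^\ell$. There are therefore at most $\|x\|_u^\ell/\prod_tx_t^{\nu_t}$ such $\mathbf j$. Take logarithms and the infimum over $x$. ∎

The next proof is the type-covering argument from rate-distortion theory.

**Lemma 8.** The set $[q]^\ell$ can be partitioned into $N\le b^{\ell R(\mu)}\ell^{O(1)}$ classes, each with $d_u,d_v,d_w\le b^{\ell\mu}$.

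*Proof.* There are $\ell^{O(1)}$ compositions $\nu$, so it suffices to cover one set $\mathcal T(\nu)$. Put $p=\nu/\ell$ and choose a feasible $\pi$ with
$$H(p)-\mathbb EH(\pi)\le R(\mu)+1/\ell .$$
By Carathéodory's theorem, we may assume $\pi$ takes at most $q+4$ values $p_a$, with probabilities $\lambda_a$.

Put $\nu_a=\lfloor\ell\lambda_ap_a\rfloor$, coordinatewise. Append one fixed word of length $O(1)$ to the sequences in $\prod_a\mathcal T(\nu_a)$ to obtain a set $S\subseteq\mathcal T(\nu)$.

Ranks multiply over Cartesian products. By Lemma 7 and monotonicity, all three ranks of $S$ are at most $b^{\ell\mu}$. Standard multinomial estimates give
$$|S|\ge b^{\ell\,\mathbb EH(\pi)}\ell^{-O(1)},\qquad|\mathcal T(\nu)|\le b^{\ell H(p)}.$$

Permuting coordinates preserves ranks and acts transitively on $\mathcal T(\nu)$. By a union bound, $O(\ell)\,|\mathcal T(\nu)|/|S|$ random images of $S$ cover $\mathcal T(\nu)$ with positive probability. Remove overlaps to get a partition. ∎

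### 4.2 The lower bound

Cut an implementation into $r\le Q/M+1$ segments of at most $M$ transfers each. Let $S$ be the set of products performed in one segment.

Their operands are determined by $2M$ words, so $d_u(S),d_v(S)\le2M$. Now regard the products as independent inputs of the final linear circuit. Those in $S$ affect the output only through the at most $2M$ words that are stored during the segment or retained at its end. Hence $d_w(S)\le2M$.

Fix $p$, and draw $\mathbf T$ with independent coordinates of law $p$. Let $\Sigma$ be the segment that performs product $\mathbf T$. Choose $i\in[k]$ uniformly, and let $\pi$ be the law of $T_i$ given $\Sigma,T_1,\dots,T_{i-1}$. Then $\mathbb E\pi=p$.

By Lemma 6, applied within each segment, $\pi$ is feasible for $\mu'=\frac1k\log(2M)=\mu+O(1/k)$. The chain rule gives
$$\log r\ge H(\Sigma)=H(\mathbf T)-H(\mathbf T\mid\Sigma)=k\big(H(p)-\mathbb EH(\pi)\big).$$
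This holds for every $p$, so $r\ge n^{R(\mu')}$. By (7) and the monotonicity of $R$, we get $r=\Omega(n^{R(\mu)})$. Since $Q\ge n^2\ge M$ for large $n$, it follows that $Q=\Omega(n^{\mu+R(\mu)})$.

### 4.3 The upper bound

Fix $\varepsilon>0$. Choose a constant $\ell$ for which Lemma 8 gives $N\le b^{\ell(R(\mu)+\varepsilon)}$ classes, with ranks at most $D=\lfloor b^{\ell\mu}\rfloor$. Choose bases for the three spans of each class. The forms $u_{\mathbf t}$ span all linear forms in $A$, so $ND\ge b^{2\ell}$.

First let $k=\ell h$. The $h$-th power of the partition has $N^h$ classes, with ranks at most $D^h$. Proceed in three stages.

1. Evaluate the basis forms of all classes on $A$ and $B$. Each of these two maps is the $h$-th Kronecker power of a fixed matrix. Applying one factor at a time (Yates's method) takes $O(h(ND)^h)$ operations and transfers.
2. For each class, load its basis values and perform its products. Accumulate their contribution in the basis of the class's $w$-span, and store it. This takes $O(D^h)$ transfers per class and $3D^h+O(1)$ memory.
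3. Map the contributions to the output. This is again a Kronecker power.

Thus
$$Q=O(h(ND)^h)=O(n^{\mu+R(\mu)+\varepsilon}\log n).$$
For general $k$, and to fit the constant in $M=\Theta(n^\mu)$, first take $O(1)$ ordinary recursive steps. This proves the formula for $Q$.

The construction also runs on $P=N^h$ processors, one per class. Each Yates step is a linear map with $O(1)$ nonzeros in every row and column, acting on vectors of length at most $PD^h$. Distributing these vectors evenly gives
$$P\le n^{R(\mu)+\varepsilon},\qquad W=O(n^\mu\log n).\tag{8}$$

### 4.4 The dichotomy

Suppose (4) holds. Apply Lemma 6 and the chain rule to a uniform element of $S$. This gives
$$|S|\le\big(d_u(S)^{\theta_u}d_v(S)^{\theta_v}d_w(S)^{\theta_w}\big)^{\omega_0/2}.\tag{9}$$
Each segment then performs at most $(2M)^{\omega_0/2}$ of the $n^{\omega_0}$ products. This proves (1) and excludes (b).

Suppose (4) fails for every $\theta$. The vectors
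$$\big(\mathbb EH(\pi)-\tfrac{\omega_0}2\mathbb EH_g(\pi)\big)_{g\in\{u,v,w\}}$$
form a convex set. It meets the open positive orthant, since otherwise a separating hyperplane would give (4). So there are $\pi^*$ and $\gamma>0$ with
$$\mathbb EH(\pi^*)=\tfrac{\omega_0}2\eta+\gamma,\qquad\eta=\max_g\mathbb EH_g(\pi^*).$$

Fix $0<\varepsilon<\min\{\mu/2,(1-\mu/2)/q\}$ and put $\lambda=(\mu-\varepsilon\eta)/2>0$. We bound the infimum in (3) in two cases.

*If every $p_t\ge\mu/2q+\varepsilon$,* write $p$ as a mixture of the uniform vector with weight $\lambda$, of $\pi^*$ with weight $\varepsilon$, and of point masses. This mixture is feasible and has mean entropy $\omega_0\mu/2+\varepsilon\gamma$. The infimum is at most $\omega_0(1-\mu/2)-\varepsilon\gamma$.

*Otherwise* $p$ is bounded away from uniform, so $H(p)\le\omega_0-\gamma'$ for a fixed $\gamma'>0$. Mix $p$ itself, with weight $\mu/2$, with point masses. The infimum is at most $(\omega_0-\gamma')(1-\mu/2)$.

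Hence $R(\mu)<\omega_0(1-\mu/2)$. Taking $\varepsilon$ small in (8) then makes $W$ polynomially smaller than $n^2/P^{2/\omega_0}$. This proves Theorem 2. ∎

**Example.** Suppose each of the three families $(u_t),(v_t),(w_t)$ contains a proportional pair. Let $\pi$ be the uniform distribution on one of these three pairs, chosen at random. Then $\mathbb EH(\pi)=\log2$, while each $\mathbb EH_g(\pi)\le\frac23\log2$. So (4) would force $\omega_0\ge3$, and every such fast scheme is in case (b). One irredundant example is the tensor product of Strassen's scheme with the classical $2\times2$ scheme, where $b=4$ and $q=56$.

## 5. Proof of Theorem 3

Strassen's factors are as follows.

| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $u_t$ | $a_{11}+a_{22}$ | $a_{21}+a_{22}$ | $a_{11}$ | $a_{22}$ | $a_{11}+a_{12}$ | $a_{21}-a_{11}$ | $a_{12}-a_{22}$ |
| $v_t$ | $b_{11}+b_{22}$ | $b_{11}$ | $b_{12}-b_{22}$ | $b_{21}-b_{11}$ | $b_{22}$ | $b_{11}+b_{12}$ | $b_{21}+b_{22}$ |

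**Lemma 9.** Let $\tau=\frac14\log_27$. For all $x,y\in\mathbb R_{\ge0}^7$,
$$\sum_t(x_ty_t)^\tau\le(\|x\|_u\|y\|_v)^\tau.$$

*Proof.* **Step 1: the dependencies.** We have
$$u_1=u_3+u_4=u_2-u_6=u_5-u_7,\qquad v_1=v_2+v_5=v_6-v_3=v_7-v_4.$$
Modulo $u_1$, the pairs $\{3,4\},\{2,6\},\{5,7\}$ give three independent directions. The same holds modulo $v_1$ for $\{2,5\},\{3,6\},\{4,7\}$.

In either family, consider a nonempty index set meeting $j$ pairs. If it contains the index 1 or a whole pair, it has rank $j+1$ and size at most $2j+1$. Otherwise it is independent. So a set of rank $r$ has size at most $2r-1$. For $r\ge2$, equality requires the set to consist of 1 and $r-1$ whole pairs.

The six pairs form the single cycle $3,4,7,5,2,6$. Therefore no set attains equality in both families with $r=2$ or $r=3$.

It follows that if $F$ has $u$-rank $r$ and $F'$ has $v$-rank $r'$, then $|F\cap F'|/(rr')$ is at most the following entry.

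| $r\backslash r'$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| 1 | 1 | 1/2 | 1/3 | 1/4 |
| 2 | 1/2 | 1/2 | 1/2 | 3/8 |
| 3 | 1/3 | 1/2 | 4/9 | 5/12 |
| 4 | 1/4 | 3/8 | 5/12 | 7/16 |

Put $a=1/r$ and $a'=1/r'$. By inspection, each entry is at most both
$$\tfrac12+2(a-\tfrac12)(a'-\tfrac12)\quad\text{and}\quad\tfrac7{16}+\tfrac3{20}(a+a'-\tfrac12)+\tfrac35(a-\tfrac14)(a'-\tfrac14).\tag{10}$$

**Step 2: two moments.** Normalize so that $\|x\|_u=\|y\|_v=1$. The greedy algorithm gives $\|x\|_u=\int_0^\infty d_u(\{t:x_t>s\})\,ds$. Hence $x=\mathbb E[\mathbf 1_F/r]$ for a random nonempty level set $F$ of rank $r$. Write $y=\mathbb E[\mathbf 1_{F'}/r']$ likewise, with $F'$ independent of $F$.

Put $\alpha=\frac12\mathbb E(a+a')\in[\frac14,1]$, $e=\alpha-\frac14$ and $z_t=\sqrt{x_ty_t}$. Since $|F|/r\le2-a$,
$$Z_1:=\sum z_t\le\tfrac12\sum(x_t+y_t)\le2-\alpha .$$
Also $Z_2:=\sum z_t^2=\mathbb E\big[|F\cap F'|/(rr')\big]$. Take expectations in (10), use independence, and bound each product of two numbers by the square of their mean. This gives
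$$Z_2\le\tfrac12+2(\alpha-\tfrac12)^2,\qquad Z_2\le\tfrac7{16}+\tfrac3{10}e+\tfrac35e^2.\tag{11}$$

**Step 3: interpolation.** Since $1<2\tau<2$, Hölder's inequality gives $\sum z_t^{2\tau}\le Z_1^{2-2\tau}Z_2^{2\tau-1}$. It therefore suffices to prove $Z_2(2-\alpha)^\sigma\le1$, where
$$\sigma=\frac{2-2\tau}{2\tau-1}=\frac{\ln(16/7)}{\ln(7/4)}\in(1.47,\,1.5).$$

*If $\alpha\ge\frac12$,* put $\beta=1-\alpha\le\frac12$. Then $Z_2\le1-2\beta+2\beta^2$ and $(1+\beta)^{3/2}\le1+2\beta$. The product of these bounds is $1-2\beta^2+4\beta^3\le1$.

*If $\frac7{16}\le\alpha\le\frac12$,* then $Z_2\le\frac{65}{128}$ and $(2-\alpha)^\sigma\le(\frac{25}{16})^{3/2}=\frac{125}{64}$. The product is $\frac{8125}{8192}<1$.

*If $\alpha\le\frac7{16}$,* then $0\le e\le\frac3{16}$. Since $(7/4)^{-\sigma}=7/16$, the binomial series gives
$$(\tfrac74-e)^{-\sigma}\ge\tfrac7{16}+\tfrac\sigma4e+\tfrac{\sigma(\sigma+1)}{14}e^2\ge\tfrac7{16}+0.3675\,e+0.25\,e^2.$$
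This is at least the second bound in (11), because $0.35\,e\le0.0675$. ∎

For a probability vector $p$, Jensen's inequality and Lemma 9 give
$$H(p)+\tau\sum_tp_t\log(x_ty_t)\le\log\sum_t(x_ty_t)^\tau\le\tau\log(\|x\|_u\|y\|_v).$$
Optimizing over $x$ and $y$ yields $H(p)\le\tau(H_u(p)+H_v(p))$. This is (4) with $\theta=(\frac12,\frac12,0)$. By (9), every set $S$ of Strassen products satisfies
$$|S|\le\big(d_u(S)\,d_v(S)\big)^{\omega_0/4}.\tag{12}$$
This is a Loomis–Whitney inequality for Strassen's algorithm. It is sharp, since the products of any one recursive subproblem attain equality.

Now suppose $s$ words determine the products in $S$. Choose $d_u(S)$ of them with independent forms $u_{\mathbf t}$, and fix $B$ so that at least half of their factors $v_{\mathbf t}(B)$ are nonzero. Lemma 1 gives $d_u(S)\le2s$, and symmetrically $d_v(S)\le2s$.

By (12), $S$ contains at most the fraction $(2s/n^2)^{\omega_0/2}$ of all products. So the program is spread, and Lemma 5 proves Theorem 3. ∎

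## 6. Proof of Theorem 4

The upper bound $n^{\mu+R^*(\mu)+o(1)}$ follows from Theorem 2 by padding. For the lower bound, we extract a scheme from an arbitrary program by Taylor expansion, as in Strassen's elimination of divisions.

Cut the program into $r\le Q/M+1$ segments. We may assume $r\le n^4$, since $R^*(\mu)\le3$. Segment $j$ computes at most $2M$ outputs $o_j$, namely the words it stores or retains. It uses at most $2M$ inputs $a_j$, each an entry of $A$ or $B$ or an output of an earlier segment.

Choose a point $(A_0,B_0)$ at which the program never divides by zero. Run the program on $(A_0+\epsilon X,\ B_0+\delta Y)$ over the ring $\mathbb F[\epsilon,\delta]/(\epsilon^2,\delta^2)$. Every word takes the form
$$g^0+\epsilon\,g'(X)+\delta\,g''(Y)+\epsilon\delta\,g^*(X,Y),$$
with $g',g''$ linear and $g^*$ bilinear. By the chain rule,
$$o_j^*=J_ja_j^*+G_j\big(a_j'(X),a_j''(Y)\big)$$
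for a linear map $J_j$ and a bilinear map $G_j$.

The original inputs have $g^*=0$, and the $\epsilon\delta$-coefficient of the final output is $XY$. Unrolling the recurrence gives linear maps $L_j:\mathbb F^{2M}\to\mathbb F^{n\times n}$ with
$$XY=\sum_{j=1}^rL_j\,G_j\big(a_j'(X),a_j''(Y)\big).$$

Expand each $G_j$ in coordinates and discard zero terms. The result is a scheme of size $b=n$ with $q\le r(2M)^2=n^{O(1)}$ products. Its products fall into $r$ classes, and each class has all three ranks at most $2M$.

Put $\mu'=\log_n(2M)$. For any $p$, let $\pi$ be $p$ conditioned on a class drawn according to $p$. This is feasible for $\mu'$, and $H(p)-\mathbb EH(\pi)\le\log_nr$. Thus $R(\mu')\le\log_nr$ for this scheme.

Since $\mu'=\mu+O(1/\ln n)$ and $\log_nq=O(1)$, inequality (7) and monotonicity give
$$R^*(\mu)\le R(\mu)\le\log_nr+O(1/\ln n).$$
Hence $r=\Omega(n^{R^*(\mu)})$ and $Q=\Omega(n^{\mu+R^*(\mu)})$.

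It remains to prove (5). Since $R(2)=0$, inequality (7) gives $R(\mu)\le\omega_0(1-\mu/2)$, and $\omega_0$ can be taken arbitrarily close to $\omega$.

In the other direction, Lemma 8 writes the tensor of $b^\ell\times b^\ell$ matrix multiplication as a sum of $N$ tensors with dimensions at most $D=b^{\ell\mu}$. Counting dimensions gives $b^{2\ell}\le ND$.

We also use three standard facts about asymptotic tensor rank [9]. It is subadditive, it equals $m^\omega$ for $m\times m$ matrix multiplication, and it is at most $D^{2\omega/3}$ for every tensor with dimensions at most $D$. These give $b^{\ell\omega}\le ND^{2\omega/3}$. Letting $\ell\to\infty$ in the two inequalities proves (5). ∎

## 7. What remains open

Theorem 4 characterizes the communication exponent of matrix multiplication as an infimum over schemes, just as $\omega$ is. I have not evaluated that infimum. In particular, I could not decide whether $R^*(\mu)=\omega(1-\mu/2)$, which would say that the arithmetically fastest algorithms also communicate least. By (5), this holds if $\omega=2$. Programs with data-dependent schedules are not covered.
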